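\documentclass[letterpaper,english,aip]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Bound States and Continuum of the Two-Dimensional Kemmer Oscillator
in Noncommutative Phase Space with a Minimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the spectral problem of the planar spin-1 Kemmer oscillator in a
noncommutative phase space with a minimal length and a magnetic field. The
deformations enter the first-order equation and are kept to all orders. We
construct a self-adjoint Hamiltonian and reduce it, for every angular momentum,
to a P\"oschl--Teller problem with an energy-dependent strength. This gives all
the bound states, together with a rule that counts them. We prove that the bound
states are in general not complete: there is also a band of absolutely
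continuous spectrum, whose edges, wave functions and spectral density we find in
closed form. A minimal length alone is enough to create this band, so it does
not in general produce hard confinement for spin 1. The solution also covers
the Snyder--de Sitter algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Kemmer equation \cite{Kemmer} describes a massive spin-1 particle by a
first-order system of Dirac type. It differs from the Dirac equation in one
respect that is central to this paper. The matrix multiplying the energy is
singular, so that one of the equations is a constraint, and the conserved charge
is not positive. Solving the decoupled second-order equation by polynomials
therefore does not guarantee that the whole spectrum has been found.

The Dirac oscillator \cite{Ito,Moshinsky} arises from a coupling that is linear
in the coordinates. Its analogues for the Duffin--Kemmer--Petiau (DKP) equation
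\cite{Nedjadi} and for the two-spinor form of the Kemmer equation
\cite{BoumaliChetouani} are standard models for testing modifications of the
canonical commutation relations.

One such modification is the noncommutative (NC) phase space
\cite{Nair,Bertolami}. In the plane, with $\hbar=c=1$, it is characterized by
\begin{equation}
[\hat x,\hat y]=i\Theta,\qquad[\hat p_x,\hat p_y]=i\bar\Theta .
\label{nc}
\end{equation}
Another is the existence of a minimal length, described by Kempf's algebra
\cite{KMM,Kempf},
\begin{equation}
[X_i,P_l]=i\left[(1+\beta P^2)\delta_{il}+\beta'P_iP_l\right],\qquad
[P_i,P_l]=0,
\label{kempf}
\end{equation}
with $\beta,\beta'\ge0$ and $\beta+\beta'>0$. The harmonic oscillator
\cite{Chang} and the Dirac oscillator \cite{Quesne} are exactly solvable in this
algebra. Their spectra are discrete and contain a term quadratic in the radial
quantum number, a feature known as hard confinement.

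The earlier work on planar relativistic oscillators falls into three groups.
(i) The closest exact results for spin 1 are those of Jir\'on et al.\
\cite{Jiron}, who obtained a quartic equation for the levels of the undeformed
oscillator in a magnetic field, and those of Chargui and Dhahbi, who found the
bound states in the NC plane \cite{CD1} and, separately, in the Snyder--de Sitter
algebra \cite{CD2}. (ii) The algebra (\ref{kempf}) with $\beta'=0$ has been
applied to spin $1/2$ \cite{BH,Menculini}, to spin 0 \cite{Wang}, and to spin 1
in the nonrelativistic limit \cite{Aounallah}. (iii) Boumali \cite{Boumali}
combined $\Theta$, $\bar\Theta$ and $\beta$ for the Kemmer oscillator. He
obtained a spectral condition for nonzero angular momentum, with terms quadratic
in $\Theta$ and $\bar\Theta$ neglected, and concluded that there is hard
confinement. In that work the components are decoupled with the canonical
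commutators, and $\beta$ is introduced afterwards. To our knowledge, none of
these papers identifies a continuous spectrum or establishes completeness for
spin 1.

Our aim is to give the complete spectral resolution of the model of
Ref.~\cite{Boumali}, with the deformed operators placed in the first-order
equation itself. We make no expansion, treat every angular momentum, and also
allow $\beta'\neq0$ and a magnetic field. Besides the exact quantization
condition, we determine which of its solutions exist, exhibit a continuum that
the polynomial method misses, and prove the eigenfunction expansion.

Section II contains the derivation. Its outcome is stated in Sec.~II\,F and
applied to particular cases in Sec.~II\,G. Section III gives our conclusions.

\section{The complete solution of the Kemmer oscillator in NC space with a
minimal length}

\subsection{The first-order system in commutative space}

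Let $\gamma^0=\sigma_z$, $\boldsymbol\alpha=(\sigma_x,\sigma_y)$ and
$B=\gamma^0\otimes\gamma^0$. In the conventions of Ref.~\cite{Boumali}, the
Kemmer oscillator is
\begin{equation}
\left[(\gamma^0\otimes I+I\otimes\gamma^0)E
-(\gamma^0\otimes\boldsymbol\alpha+\boldsymbol\alpha\otimes\gamma^0)\cdot
(\boldsymbol\pi-iM\omega B\hat{\boldsymbol x})-MB\right]\psi_K=0 ,
\label{kemmer}
\end{equation}
with $M>0$ and $\psi_K=(\psi_1,\psi_2,\psi_3,\psi_4)^T$. The rest energy is
$M/2$. We include a magnetic field $\mathcal B$ through
$\boldsymbol\pi=\hat{\boldsymbol p}-\tfrac12e\mathcal B(-\hat y,\hat x)$. Writing
$\hat x_\pm=\hat x\pm i\hat y$, and similarly for other vectors, we define
\begin{equation}
A_\pm=\hat p_\mp+i\mu_\pm\hat x_\mp,\qquad
\mu_\pm=M\omega\pm\tfrac12e\mathcal B .
\end{equation}
The four rows of Eq.~(\ref{kemmer}) are then
\begin{equation}
\begin{gathered}
(2E-M)\psi_1=A_+(\psi_2+\psi_3),\qquad(2E+M)\psi_4=A_-(\psi_2+\psi_3),\\
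M\psi_2=M\psi_3=A_+^\dagger\psi_1-A_-^\dagger\psi_4 .
\end{gathered}
\end{equation}
With $\psi=(\psi_+,\psi_0,\psi_-)^T=(\psi_1,\sqrt2\,\psi_2,\psi_4)^T$ and
\begin{equation}
S=\mathrm{diag}(1,0,-1),\qquad
C\eta=\left(\sqrt2A_+\eta,\,-M\eta,\,-\sqrt2A_-\eta\right)^T,
\end{equation}
they take the form
\begin{equation}
(2ES-M)\psi=C\psi_0,\qquad C^\dagger\psi=0 .
\label{system}
\end{equation}
No commutation relation has been used, so Eq.~(\ref{system}) remains valid after
the deformation.

\subsection{The system in NC space in the presence of a minimal length}

We apply the Bopp shift to the operators of Eq.~(\ref{kempf}):
\begin{equation}
\hat x=X-\tfrac\Theta2P_y,\quad\hat y=Y+\tfrac\Theta2P_x,\quad
\hat p_x=P_x+\tfrac{\bar\Theta}2Y,\quad\hat p_y=P_y-\tfrac{\bar\Theta}2X .
\end{equation}
This reproduces Eq.~(\ref{nc}) when $\beta=\beta'=0$. It gives
\begin{equation}
A_\pm=u_\pm P_\mp+iv_\pm X_\mp,\qquad
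u_\pm=1\pm\tfrac12\mu_\pm\Theta,\qquad v_\pm=\mu_\pm\pm\tfrac12\bar\Theta .
\label{uv}
\end{equation}
From now on $u_\pm$ and $v_\pm$ may be any complex numbers with $v_+v_-\ne0$.
For the values (\ref{uv}), this excludes only the two critical fields
$e\mathcal B+\bar\Theta=\pm2M\omega$. Complex values are needed for the
Snyder--de Sitter algebra.

On $L^2(\mathbb R^2,d^2p)$ we use the symmetric representation
\begin{equation}
P_i=p_i,\qquad X_i=i\left[(1+\beta p^2)\partial_{p_i}
+\beta'p_i\,\boldsymbol p\cdot\partial_{\boldsymbol p}
+\left(\beta+\tfrac32\beta'\right)p_i\right].
\end{equation}
For $\beta'=0$ it is unitarily equivalent to the usual representation
$X_i=i(1+\beta p^2)\partial_{p_i}$ with the measure $d^2p/(1+\beta p^2)$.
Following Ref.~\cite{Chang}, we put
\begin{equation}
k=\sqrt{\beta+\beta'},\qquad b=\beta/k^2,\qquad p=k^{-1}\tan q,\qquad
0<q<\pi/2 .
\end{equation}
We identify $\eta\in L^2(0,\pi/2)$ with the function
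$e^{ij\theta}(2\pi p\,dp/dq)^{-1/2}\eta(q)$, where $j\in\mathbb Z$. This
identification preserves the norm. The operators $P_\pm$ and $X_\pm$ change $j$
into $j\pm1$, and act on $\eta$ as
\begin{equation}
P_\pm=\frac{\tan q}k,\qquad
X_\pm=ik\left[\frac d{dq}-\left(\tfrac12\pm j\right)(\cot q+b\tan q)\right].
\end{equation}
Equation (\ref{system}) thus separates into sectors in which $\psi_0$ has angular
momentum $j$ and $\psi_\pm$ have angular momenta $j\mp1$. We work in one such
sector; the full problem is their direct sum. We have $A_\pm=-kv_\pm D_\pm$, with
\begin{equation}
D_\pm=\frac d{dq}+\left(\pm j-\tfrac12\right)\cot q
-\left(\nu_\pm+i\delta_\pm-\tfrac12\right)\tan q ,
\label{D}
\end{equation}
where the real numbers $\nu_\pm$ and $\delta_\pm$ are defined by
\begin{equation}
\nu_\pm+i\delta_\pm=\frac{u_\pm}{k^2v_\pm}+\frac{1+b}2\mp bj .
\label{nupm}
\end{equation}
We also use the abbreviations
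\begin{equation}
w_\pm=k^2|v_\pm|^2,\qquad\Delta=\delta_+-\delta_-,\qquad
c_\pm=\nu_\pm^2-(\nu_\pm\pm j-1)^2 .
\end{equation}

For a real function $W$ one has
$(\partial-i\delta\tan q+W)^\dagger(\partial-i\delta\tan q+W)
=-(\partial-i\delta\tan q)^2+W^2-W'$. Applied to Eq.~(\ref{D}), this gives
\begin{equation}
A_\pm^\dagger A_\pm=w_\pm\left(L_{\delta_\pm,\nu_\pm}+c_\pm\right),
\label{AA}
\end{equation}
where
\begin{equation}
L_{\delta,\nu}=-\left(\frac d{dq}-i\delta\tan q\right)^2
+\frac{j^2-\frac14}{\sin^2q}-\frac1{4\cos^2q}+\nu^2\tan^2q .
\end{equation}
Conjugation by $(\cos q)^{i\delta}$ removes $\delta$ and leaves a
P\"oschl--Teller operator. The $j$ dependence of $\nu_\pm$ comes from the deformed
commutators, and it is lost if $\beta$ is introduced after decoupling.

The family $L_{\delta,\nu}$ is stable under linear combination. For any numbers
$t_\pm$ with $\sigma=t_++t_-\neq0$, completing the square gives
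\begin{equation}
t_+L_{\delta_+,\nu_+}+t_-L_{\delta_-,\nu_-}=\sigma L_{\delta,\nu},
\label{mix}
\end{equation}
with
\begin{equation}
\delta=\frac{t_+\delta_++t_-\delta_-}\sigma,\qquad
\nu^2=\frac\Lambda{\sigma^2},\qquad
\Lambda=\sigma\left(t_+\nu_+^2+t_-\nu_-^2\right)+t_+t_-\Delta^2 .
\label{Lambda}
\end{equation}

\subsection{The Hamiltonian and its reduction to a P\"oschl--Teller problem}

We define $C$ first on $C_c^\infty(0,\pi/2)$, take its closure, and call the
resulting domain $\mathcal D$. Since $\|C\eta\|\ge M\|\eta\|$, the range of $C$
is closed. The physical states are those that obey the constraint:
\begin{equation}
\mathcal H=\ker C^\dagger=(\operatorname{ran}C)^\perp
\subset L^2\big((0,\pi/2);\mathbb C^3\big).
\end{equation}
The squared norm is $\int\psi_K^\dagger\psi_K$, which is proportional to the
energy of the Kemmer field \cite{Kemmer}. The use of an energy norm is familiar
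from the Klein--Gordon equation \cite{LNT}.

Let $\Pi$ be the orthogonal projection onto $\mathcal H$, and let $Z$ be the
restriction of $\Pi S$ to $\mathcal H$. Then $Z$ is self-adjoint and $\|Z\|\le1$.
It is also injective. Indeed, $Z\psi=0$ means $S\psi=C\eta$, and the middle row
gives $\eta=0$. Hence $\psi_\pm=0$, and the constraint gives $\psi_0=0$.

Projecting Eq.~(\ref{system}) gives $2EZ\psi=M\psi$. Conversely, this equation
says that $(2ES-M)\psi=C\eta$ for some $\eta\in\mathcal D$, and the middle row
forces $\eta=\psi_0$. The Kemmer oscillator is therefore the eigenvalue problem of
the self-adjoint Hamiltonian
\begin{equation}
H=\tfrac12MZ^{-1}.
\end{equation}
Its spectrum is real and lies in $|E|\ge M/2$ for all values of the parameters.
We study it through the spectral variable of $Z$,
\begin{equation}
z=\frac M{2E}\in[-1,1].
\end{equation}

For complex $z\ne0,\pm1$, let $R=(S-z)^{-1}$, which is a constant diagonal
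matrix. Let $h$ be any square-integrable three-component function. The equation
$(Z-z)\psi=\Pi h$ means that $(S-z)\psi-h\in\operatorname{ran}C$ and
$C^\dagger\psi=0$. It is thus equivalent to
\begin{equation}
\psi=R(h+C\eta),\qquad2F(z)\eta=-C^\dagger Rh,\qquad\eta\in\mathcal D,
\label{schur}
\end{equation}
where the second equation holds weakly on $\mathcal D$, and
\begin{equation}
F(z)=\tfrac12C^\dagger RC=\frac{A_+^\dagger A_+}{1-z}
-\frac{A_-^\dagger A_-}{1+z}-\frac{M^2}{2z}.
\label{F}
\end{equation}
In particular, the eigenvectors of $Z$ at $z$ are the functions $RC\eta$ with
$\eta\in\mathcal D$ and $F(z)\eta=0$. This is a Schur complement reduction, of
the kind used to locate essential spectra of matrix differential operators
\cite{ALMS}. From Eqs.~(\ref{AA}) and (\ref{mix}) we obtain, for $\sigma\ne0$,
\begin{equation}
F(z)=\sigma L_{\delta,\nu}+c(z),\qquad
t_\pm=\frac{\pm w_\pm}{1\mp z},\qquad
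c(z)=t_+c_++t_-c_--\frac{M^2}{2z}.
\label{FL}
\end{equation}
From here on $\sigma$, $\delta$, $\nu$ and $\Lambda$ denote the functions of $z$
obtained with these $t_\pm$.

The function $\sigma$ increases on $(-1,1)$ and vanishes at
$z_0=(w_--w_+)/(w_-+w_+)$. The sign of $\nu^2$ is that of the quadratic polynomial
\begin{align}
(1-z^2)^2\Lambda={}&\left[w_+(1+z)-w_-(1-z)\right]
\left[w_+\nu_+^2(1+z)-w_-\nu_-^2(1-z)\right]\nonumber\\
&-w_+w_-\Delta^2(1-z^2).
\label{quadratic}
\end{align}
We call a sector \emph{exceptional} if $\nu_+=\nu_-=\Delta=0$. In any other
sector the polynomial (\ref{quadratic}) has a positive leading coefficient. It
equals $4w_\pm^2\nu_\pm^2\ge0$ at $z=\pm1$, and it is $\le0$ at $z_0$. Its roots
$z_1,z_2$ therefore satisfy
\begin{equation}
-1\le z_1\le z_0\le z_2\le1 .
\end{equation}
In an exceptional sector we set $z_1=z_2=z_0$. We call $[z_1,z_2]$ the
\emph{band}. It collapses to a point exactly when $\Delta=0$ and
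$\nu_+^2=\nu_-^2$.

We next identify $\mathcal D$. Let
$K=d/dq-(|j|+\frac12)\cot q+\frac12\tan q$. For real $\delta$ and $\nu$, and
$\eta\in C_c^\infty$,
\begin{equation}
\langle\eta,L_{\delta,\nu}\eta\rangle=\|(K-i\delta\tan q)\eta\|^2
+\nu^2\|\eta\tan q\|^2+(|j|+1)^2\|\eta\|^2 .
\end{equation}
Whenever $\nu>0$, this form is equivalent to $\|K\eta\|^2+\|\eta/\cos q\|^2$. Now
use Eq.~(\ref{mix}) with $w_\pm$ in place of $t_\pm$, and call the resulting
parameters $\delta_*$ and $\nu_*\ge0$. It shows that $\|C\eta\|^2$ is equivalent
to $\langle\eta,L_{\delta_*,\nu_*}\eta\rangle$. In a nonexceptional sector
$\nu_*>0$. There $\mathcal D$ is the form domain of the Friedrichs extension of
every $L_{\delta,\nu}$ with real $\delta$ and $\nu>0$, and
\begin{equation}
\eta\in\mathcal D\quad\Longrightarrow\quad K\eta\in L^2,\quad
\eta/\cos q\in L^2 .
\label{domain}
\end{equation}
In an exceptional sector only the operator $L_{\delta_+,0}$ occurs, and
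$\mathcal D$ is its form domain.

When the band is not collapsed, taking the closure involves no choice of boundary
condition. To see this, suppose only that $\eta$ and $D_\pm\eta$ are square
integrable. We have
$D_+-D_-=2j\cot q-(\nu_+-\nu_-+i\Delta)\tan q$, with a nonzero coefficient of
$\tan q$. Hence $\eta/\cos q$ and $\eta'$ are square integrable near $\pi/2$. If
$j\ne0$, the same holds for $\eta/\sin q$ and $\eta'$ near $0$. If $j=0$, then
$\eta/\sqrt q$ is a radial $H^1$ function near the origin of a plane, and a point
of the plane has zero capacity. In each case $\eta$ can be approximated by cutting
off the ends of the interval, so $\eta\in\mathcal D$.

\subsection{The bound states}

Let $z\in(-1,1)$ be nonzero and outside the band. Then $\delta$ is real and
$\nu=\sqrt\Lambda/|\sigma|$ is positive, or zero in an exceptional sector. The
functions
\begin{equation}
\eta_n=(\sin q)^{|j|+1/2}(\cos q)^{\nu+1/2-i\delta}P_n^{(|j|,\nu)}(\cos2q),
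\qquad n=0,1,\dots,
\label{jacobi}
\end{equation}
solve $L_{\delta,\nu}\eta_n=(N^2+2N\nu)\eta_n$ with $N=2n+|j|+1$, by Jacobi's
differential equation. They belong to $\mathcal D$, as one sees by cutting off
the ends of the interval (logarithmically if $j=0$ or $\nu=0$). They are complete
in $L^2$ because the Jacobi polynomials are complete \cite{DLMF}. The spectrum of
$F(z)$ therefore consists of the simple eigenvalues
\begin{equation}
\Phi_n(z)=N^2\sigma+2N\sgn(\sigma)\sqrt\Lambda+c(z),
\label{Phi}
\end{equation}
and $|\Phi_n|\to\infty$ as $n\to\infty$. By Eq.~(\ref{schur}), $z$ is a simple
eigenvalue of $Z$ if some $\Phi_n(z)$ vanishes. Otherwise $F(z)$ maps
$\mathcal D$ bijectively onto its dual, and $z$ is in the resolvent set of $Z$.

To count the zeros, note that $2F'(z)=C^\dagger R^2C$. The forms $F(z)$ depend
analytically on $z$ and have the fixed domain $\mathcal D$, so the
Hellmann--Feynman formula applies \cite{Kato}:
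\begin{equation}
2\Phi_n'(z)\,\|\eta_n\|^2=\|RC\eta_n\|^2>0 .
\label{HF}
\end{equation}
Thus $\Phi_n$ is strictly increasing on each interval on which it is defined. It
remains to find its limits at the ends of these intervals.

As $z\to0^\pm$, the term $-M^2/2z$ gives $\Phi_n\to\mp\infty$. At a band edge
$z_i\ne0,\pm1$ we have $\Lambda=0$, so $\Phi_n$ tends to
\begin{equation}
\Phi_n(z_i)=N^2\sigma(z_i)+c(z_i).
\label{edge}
\end{equation}
As $z\to\pm1$,
\begin{equation}
(1\mp z)\Phi_n\to\pm w_\pm\left[(N+|\nu_\pm|)^2-(\nu_\pm\pm j-1)^2\right].
\end{equation}
By the triangle inequality the bracket is positive, and so $\Phi_n\to\pm\infty$,
except in the case
\begin{equation}
(\mathrm X_\pm):\qquad n=0,\qquad\pm j\le0,\qquad\nu_\pm\le0 .
\end{equation}

Consider the case $(\mathrm X_+)$. If $\nu_+=0$ in a nonexceptional sector, then
$z_2=1$ and there is no interval to examine. Otherwise the function
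$(\sin q)^{1/2-j}(\cos q)^{1/2-\nu_+-i\delta_+}$ belongs to $\mathcal D$ and is
annihilated by $A_+$. For $z>z_2$, $\Phi_0$ is the lowest eigenvalue of $F$.
Using this function as a trial state in Eq.~(\ref{F}) gives
$\Phi_0\le-M^2/2z<0$ on $(\max(z_2,0),1)$, so there is no zero in that interval.
The case $(\mathrm X_-)$ follows by exchanging the labels $\pm$ and reversing the
signs of $j$ and $z$.

We conclude that $\Phi_n$ has at most one zero in each nonempty interval of the
following list, and that it has one exactly under the stated condition:
\begin{equation}
\begin{array}{l|l}
\text{interval}&\text{condition for a zero of }\Phi_n\\ \hline
(\max(z_2,0),\,1)&[\,z_2\le0\ \text{or}\ \Phi_n(z_2)<0\,]\ \text{and not }(\mathrm X_+)\\
(z_2,\,0)&\Phi_n(z_2)<0\\
(0,\,z_1)&\Phi_n(z_1)>0\\
(-1,\,\min(z_1,0))&[\,z_1\ge0\ \text{or}\ \Phi_n(z_1)>0\,]\ \text{and not }(\mathrm X_-)
\end{array}
\label{table}
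\end{equation}
By Eq.~(\ref{edge}), an edge inequality holds for only finitely many $n$ if
$z_i\neq z_0$. If $z_i=z_0$, it holds for all $n$ or for none.

We now turn to the thresholds $z=\pm1$. The equation $Z\psi=\pm\psi$ is
equivalent to $\langle\psi,S\psi\rangle=\pm\|\psi\|^2$, which means that only
$\psi_\pm$ is nonzero. The constraint becomes $D_\pm^\dagger\psi_\pm=0$, with the
solution
\begin{equation}
\psi_\pm=(\sin q)^{\pm j-1/2}(\cos q)^{\nu_\pm-1/2-i\delta_\pm}.
\label{threshold}
\end{equation}
This is square integrable exactly when $\pm j\ge1$ and $\nu_\pm>0$.

Finally, we examine the points $z_0,z_1,z_2$, when they differ from $0$ and
$\pm1$. At an edge $z_i\ne z_0$ we have $\nu=0$. With $y=\pi/2-q$, the solutions
of $F\eta=0$ behave as $y^{1/2-i\delta}$ or $y^{1/2-i\delta}\ln y$, and
Eq.~(\ref{domain}) excludes all of them. At $z_0$ the second derivative cancels:
\begin{equation}
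F(z_0)=t_+\left[2i\Delta\left(\tan q\frac d{dq}+\frac1{2\cos^2q}\right)
+(\delta_+^2-\delta_-^2+\nu_+^2-\nu_-^2)\tan^2q\right]+c(z_0).
\end{equation}
If $\Delta\ne0$, the solutions of $F(z_0)\eta=0$ satisfy
$|\eta|^2\propto\cot q$, which is not integrable. If $\Delta=0$, then $F(z_0)$ is
a multiplication operator. It has a nonzero kernel only if it vanishes
identically, that is, if the band is collapsed and $c(z_0)=0$. In that case $z_0$
is an eigenvalue of infinite multiplicity.

\subsection{The continuous spectrum}

Assume $z_1<z_2$, and let $I=(z_1,z_2)\setminus\{0,z_0\}$. On $I$ the index $\nu$
is imaginary. We compute the boundary values of the resolvent there.

Put $\lambda^2=\nu^2-c/\sigma$ and $a_\pm=\frac12(|j|+1+\nu\pm\lambda)$. The
equation $F(z)[(\cos q)^{-i\delta}\varphi]=0$ is the P\"oschl--Teller equation
\begin{equation}
-\varphi''+\left[\frac{j^2-\frac14}{\sin^2q}
+\frac{\nu^2-\frac14}{\cos^2q}\right]\varphi=\lambda^2\varphi .
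\end{equation}
It has the solutions
\begin{align}
\varphi&=(\sin q)^{|j|+1/2}(\cos q)^{\nu+1/2}\,
{}_2F_1(a_+,a_-;|j|+1;\sin^2q),\label{regular}\\
\chi_\nu&=(\sin q)^{|j|+1/2}(\cos q)^{\nu+1/2}\,
{}_2F_1(a_+,a_-;1+\nu;\cos^2q).
\end{align}
The regular solution $\varphi$ is even in $\nu$ and in $\lambda$, so it is real
on $I$. For noninteger $\nu$, Gauss's connection formula \cite{DLMF} reads
\begin{equation}
\varphi=J(\nu)\chi_{-\nu}+J(-\nu)\chi_\nu,\qquad
J(\nu)=\frac{|j|!\,\Gamma(\nu)}{\Gamma(a_+)\Gamma(a_-)} .
\label{connection}
\end{equation}
Evaluating the Wronskian at $q\to\pi/2$ gives
$\varphi'\chi_\nu-\varphi\chi_\nu'=2\nu J(\nu)$.

On $I$ the number $\lambda^2$ is real. If $\lambda$ is real, then $a_\pm$ are not
real; if $\lambda$ is imaginary, then $\operatorname{Re}a_\pm>0$. In neither case
is $a_\pm$ a pole of $\Gamma$. Hence $J(\nu)$ is finite and nonzero on $I$, and
$J(-\nu)=\overline{J(\nu)}$.

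To choose the branch of $\nu$ for $\operatorname{Im}z>0$, we use the identity
\begin{equation}
\sigma\left[(s+\delta)^2+\nu^2\right]
=\sum_\pm t_\pm\left[(s+\delta_\pm)^2+\nu_\pm^2\right].
\end{equation}
Both $t_\pm$ have positive imaginary parts, so $\sigma\neq0$. Since the sector is
not exceptional, the right-hand side does not vanish for any real $s$. The roots
$s=-\delta\pm i\nu$ therefore never cross the real axis. As $z\to i\infty$ they
tend to $-\delta_*\pm i\nu_*$, which lie on opposite sides of it. We may thus
choose $\nu$, continuously on the upper half-plane, so that
\begin{equation}
\operatorname{Re}\nu>|\operatorname{Im}\delta| .
\label{branch}
\end{equation}

Take $h\in C_c^\infty((0,\pi/2);\mathbb C^3)$, and let $z$ be close to a point of
$I$, with $\operatorname{Im}z>0$. Because $Z$ is self-adjoint, Eq.~(\ref{schur})
has a solution $\eta\in\mathcal D$. Its source $C^\dagger Rh$ has compact support,
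so $\eta$ solves the homogeneous equation near both ends of the interval. Near
$q=0$, the condition $K\eta\in L^2$ excludes the second solution, which behaves as
$q^{1/2-|j|}$, or as $q^{1/2}\ln q$ when $j=0$. Near $q=\pi/2$,
Eqs.~(\ref{domain}) and (\ref{branch}) exclude $(\cos q)^{-i\delta}\chi_{-\nu}$.
Variation of constants then gives $\eta=-\frac12G_zC^\dagger Rh$, where $G_z$ has
the kernel
\begin{equation}
G_z(q,q')=\left(\frac{\cos q'}{\cos q}\right)^{i\delta}
\frac{\varphi(q_<)\,\chi_\nu(q_>)}{2\sigma\nu J(\nu)} .
\end{equation}
Here $q_<$ and $q_>$ are the smaller and the larger of $q,q'$. It follows that
\begin{equation}
\langle\Pi h,(Z-z)^{-1}\Pi h\rangle=\langle h,R(z)h\rangle
-\tfrac12\left\langle C^\dagger R(\bar z)h,\,G_zC^\dagger R(z)h\right\rangle .
\label{resolvent}
\end{equation}

The right-hand side extends continuously to $I$, because $\sigma$, $\nu$ and
$J(\nu)$ do not vanish there. By Stone's formula \cite{RS}, the spectral measure
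$m_h$ of $\Pi h$ is absolutely continuous on $I$, and its density is $1/\pi$
times the imaginary part of this boundary value. The vectors $\Pi h$ are dense in
$\mathcal H$, so $Z$ has no singular spectrum in $I$.

For $z\in I$, let $\eta_z=(\cos q)^{-i\delta}\varphi$. Since $\bar\nu=-\nu$,
Eq.~(\ref{connection}) gives
\begin{equation}
G_z(q,q')-\overline{G_z(q',q)}
=\frac{\eta_z(q)\,\overline{\eta_z(q')}}{2\sigma\nu\,|J(\nu)|^2},
\qquad\sigma\nu=\pm i\sqrt{-\Lambda}.
\end{equation}
We insert this in Eq.~(\ref{resolvent}). The sign is fixed by the positivity of
$m_h$, and we find
\begin{equation}
\frac{dm_h}{dz}=\frac{|\langle RC\eta_z,h\rangle|^2}
{8\pi\sqrt{-\Lambda(z)}\,|J(\nu)|^2}.
\label{density}
\end{equation}
For each $z\in I$ there is an $h$ for which this density is positive near $z$.
Hence the whole band belongs to the absolutely continuous spectrum. The density
has rank one as a form in $h$, so the multiplicity is one.

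By Sec.~II\,D, the spectrum outside $I$ is a countable set. It can carry only
eigenvalues, and we have found all of them.

\subsection{The final spectrum and wave functions}

To write the condition $\Phi_n=0$ in terms of the energy, let
$T_\pm=(M\pm2E)w_\pm$, so that $t_\pm=2ET_\pm/(4E^2-M^2)$. The condition becomes
\begin{equation}
\boxed{\;\frac M2\left(4E^2-M^2\right)
=\sum_\pm T_\pm\left(N^2+c_\pm\right)+2N(T_++T_-)\,\nu\;}
\label{spectrum}
\end{equation}
with $N=2n+|j|+1$ and
\begin{equation}
\nu=\left[\frac{T_+\nu_+^2+T_-\nu_-^2}{T_++T_-}
+\frac{T_+T_-\Delta^2}{(T_++T_-)^2}\right]^{1/2}.
\end{equation}
Isolating the last term of Eq.~(\ref{spectrum}) and squaring gives a quartic
equation for $E$, so the levels are expressible by radicals. We have proved the
following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $M>0$, $\beta,\beta'\ge0$, $\beta+\beta'>0$
and $v_+v_-\ne0$. In every sector $j\in\mathbb Z$, the Hamiltonian $H$ is
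self-adjoint and has no singular continuous spectrum. Moreover:}

\emph{(a) If $\Delta=0$ and $\nu_+^2=\nu_-^2$, the spectrum is pure point.
Otherwise there is an absolutely continuous spectrum of multiplicity one. It
consists of the energies with $M/2E\in[z_1,z_2]$, where $z_1<z_2$ are the roots
of the polynomial (\ref{quadratic}).}

\emph{(b) The eigenvalues are exactly the following: the simple levels given by
Eq.~(\ref{spectrum}) and counted by the list (\ref{table}); the simple level
$E=\pm M/2$, if $\pm j\ge1$ and $\nu_\pm>0$; and the infinitely degenerate level
$E=M/2z_0$, if the band is collapsed, $z_0\neq0$ and $c(z_0)=0$.}

\emph{(c) Let $\{\Psi_a\}$ be an orthogonal basis of the eigenspaces in (b). For
every smooth $h$ of compact support,}
\begin{equation}
\|\Pi h\|^2=\sum_a\frac{|\langle\Psi_a,h\rangle|^2}{\|\Psi_a\|^2}
+\int_{z_1}^{z_2}\frac{|\langle RC\eta_z,h\rangle|^2\,dz}
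{8\pi\sqrt{-\Lambda}\,|J(\nu)|^2}.
\end{equation}

The threshold states are given by Eq.~(\ref{threshold}). All other states have
the form $RC\eta$, which in the original components is
\begin{equation}
\psi_K=\sqrt2\,E\left(\frac{2A_+\eta}{2E-M},\ \eta,\ \eta,\
\frac{2A_-\eta}{2E+M}\right)^T .
\end{equation}
Here $\eta=\eta_z$ in the continuum, $\eta=\eta_n$ for the levels
(\ref{spectrum}), and $\eta\in\mathcal D$ is arbitrary for the infinitely
degenerate level. For $\eta=\eta_n$, Eq.~(\ref{HF}) and the Jacobi normalization
integral give
\begin{equation}
\|\psi_K\|^2=\Phi_n'(z)\,
\frac{(n+|j|)!\;\Gamma(n+\nu+1)}{(N+\nu)\,n!\;\Gamma(n+|j|+\nu+1)} .
\end{equation}

\subsection{Particular cases}

(i) \emph{The model of Ref.~\cite{Boumali}.} Here $\beta'=\mathcal B=0$, and
\begin{equation}
u_\pm=1\pm\tfrac12M\omega\Theta,\quad v_\pm=M\omega\pm\tfrac12\bar\Theta,\quad
w_\pm=\beta v_\pm^2,\quad\nu_\pm=\frac{u_\pm}{\beta v_\pm}+1\mp j,\quad\Delta=0 .
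\end{equation}
With these values Eq.~(\ref{spectrum}) replaces the spectral condition of that
paper. It does not reduce to that condition, because it retains the deformed
commutators in Eq.~(\ref{AA}). The edges of the band are
\begin{equation}
z_0=-\frac{4M\omega\bar\Theta}{4M^2\omega^2+\bar\Theta^2}
\qquad\text{and}\qquad\frac{s_-^2-s_+^2}{s_-^2+s_+^2},\qquad
s_\pm=u_\pm+\beta(1\mp j)v_\pm .
\end{equation}
Suppose that $u_\pm/v_\pm>0$, as happens for $\omega>0$ and small
$\Theta,\bar\Theta$. Then $\nu_++\nu_->0$, and $\nu_+=\nu_-$ for at most one $j$.
The continuum is therefore present in all sectors except at most one.

(ii) \emph{A minimal length alone.} In (i), take $\Theta=\bar\Theta=0$ and
$\omega>0$, and put $\varrho=1+1/(\beta M\omega)$. Then $\nu_\pm=\varrho\mp j$,
and Eq.~(\ref{spectrum}) becomes
\begin{equation}
E^2=\frac{M^2}4-\frac1\beta+\beta M^2\omega^2
\left(N+\sqrt{\varrho^2+j^2-\frac{4\varrho jE}M}\right)^2 .
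\label{pure}
\end{equation}
For every $j\ne0$ the continuum is the half-line
\begin{equation}
\sgn(j)\,E\ge E_j=\frac M4\left(\frac\varrho{|j|}+\frac{|j|}\varrho\right).
\end{equation}
The energies of sign opposite to $j$ form an infinite sequence with
$E^2\sim\beta M^2\omega^2N^2$, which is the usual hard confinement. For the other
sign, the list (\ref{table}) shows that the level $n$ exists if and only if
\begin{equation}
N^2<\frac1{(\beta M\omega)^2}
+\frac{(\varrho^2-j^2)^2}{16\beta\omega^2\varrho^2j^2}.
\end{equation}
On that side there are only finitely many bound states, followed by the
continuum, so hard confinement fails.

Each threshold $E=\pm M/2$ is an eigenvalue for $1\le\pm j<\varrho$, and so has
the finite degeneracy $\lceil1/(\beta M\omega)\rceil$. A finite degeneracy of this
kind was found for spin $1/2$ in Ref.~\cite{Menculini}.

For fixed $j$, the edge $E_j$ goes to infinity as $\beta\to0$. The limit is not
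uniform in $j$. Taking for $j$ the integer nearest to $\varrho$, we get
\begin{equation}
E_j-\frac M2=\frac{M(\varrho-j)^2}{4\varrho j}\le\frac M{16}(\beta M\omega)^2 .
\end{equation}
The continuous spectrum of the full Hamiltonian thus contains all energies with
$|E|\ge M/2+M(\beta M\omega)^2/16$. Every bound state in this range is embedded
in the continuum of another sector.

(iii) \emph{The Snyder--de Sitter algebra.} This algebra follows from
Eq.~(\ref{kempf}) with $\beta=0$ by taking $\hat x_i=X_i$ and
$\hat p_i=P_i-gX_i$, where $g\neq0$ is real and $g^2\beta'$ is the curvature
parameter \cite{Mignemi}. Then $u_\pm=1$ and $v_\pm=\mu_\pm+ig$, so that
\begin{equation}
\nu_\pm=\frac12+\frac{\mu_\pm}{\beta'(\mu_\pm^2+g^2)},\qquad
\delta_\pm=-\frac g{\beta'(\mu_\pm^2+g^2)} .
\end{equation}
If $\omega e\mathcal B\ne0$, then $\Delta\ne0$. The bound states of this model,
which were studied in Ref.~\cite{CD2}, are then accompanied by a continuum. Its
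edges do not depend on $j$, so it has infinite multiplicity in the full problem.

(iv) \emph{The undeformed limit.} As a check, let $k\to0$ in
Eq.~(\ref{spectrum}) with $\Theta=\bar\Theta=0$. Put $m=M/2$, $\omega_1=2\omega$
and $\omega_2=e\mathcal B/M$. For $T_++T_->0$ we obtain
\begin{equation}
E^2-m^2=2\omega_1(m-jE)+2\omega_2(E-jm)
+2N\sqrt{m^2(\omega_1^2+\omega_2^2)+2mE\omega_1\omega_2}.
\end{equation}
This is the quantization condition of Ref.~\cite{Jiron}, whose two frequencies
and angular momentum correspond to $-\omega_1$, $-\omega_2$ and $-j$.

\section{Conclusion}

We have obtained the spectral resolution of the two-dimensional Kemmer oscillator
in NC phase space with a minimal length and a magnetic field. The result is exact
in all parameters and holds for every angular momentum; only the two critical
fields at which $v_+v_-=0$ are left out. The derivation has two steps: (i) the
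constrained first-order system is turned into a self-adjoint Hamiltonian, and
(ii) its resolvent is expressed through a P\"oschl--Teller operator whose index
depends on the energy.

Where the index is real, we find the bound states of Eq.~(\ref{spectrum}). Where
it is imaginary, we find an absolutely continuous band, which is needed for
completeness and does not depend on a choice of boundary condition. The band is
governed by the behavior at large momentum, so it is a prediction of the deformed
algebra taken to hold at all scales. Within that framework, a minimal length does
not in general confine a spin-1 particle, and a sum over the discrete levels
alone does not exhaust its states.

\end{document}
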